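\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{dualthm}{Theorem~\ref{thm:primal}$^*$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{\mathbb{R}}

\begin{document}

\title{Large 2D-Cuts of Zonotopes, One Dimension at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of R\"orig, Witte \& Ziegler that, for
  fixed $d\ge2$, the largest $2$-dimensional central sections of $d$-zonotopes
  with $n$ zones have $\Theta(n^{d-1})$ vertices. For odd $m\ge3$, one more
  dimension and $m$ more zones turn any section with $v$ vertices into one
  with at least $m(v+2)$ vertices. This follows from a single linear identity.
\end{abstract}

\keywords{Zonotopes, cuts, shadows, complexity}
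\subjclass[2020]{52B05, 52B11, 52B12}
\maketitle

\section{Introduction}

A zonotope is a Minkowski sum of segments, and so is each of its projections.
Hence a planar projection of a zonotope with $n$ zones has at most $2n$
vertices, whatever the dimension. Planar \emph{sections} can be much larger.
Eppstein's ``Ukrainian easter egg''~\cite{Eppstein}, which goes back to work of
Bern et al.~\cite{Bern}, is a $3$-dimensional zonotope with $n$ zones that a
plane cuts in a polygon with $\Omega(n^2)$ vertices. This led R\"orig, Witte \&
Ziegler~\cite{RWZ} to the following question.

\begin{prob}
  How many vertices can a central $2$D-cut of a $d$-zonotope with $n$ zones
  have?
\end{prob}

They determined the order of growth in every dimension.

\begin{thm}[{R\"orig, Witte \& Ziegler \cite[Thm.~1.2]{RWZ}}]\label{thm:primal}
  Fix $d\ge2$. Among all central $2$D-cuts of $d$-dimensional zonotopes with
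  $n$ zones, the largest number of vertices is $\Theta(n^{d-1})$.
\end{thm}

The upper bound is a count of facets, so the content of the theorem is the
lower bound. Polarity turns the theorem into the answer to a question that
Koltun \cite[Problem~3]{OWR} asked in connection with linear programming.

\begin{dualthm}
  Fix $d\ge2$. Among all $2$D-shadows of $d$-dimensional dual zonotopes with
  $n$ zones, the largest number of vertices is $\Theta(n^{d-1})$.
\end{dualthm}

The proof in~\cite{RWZ}, the only earlier one that we know for general~$d$,
works on the dual side. It sets up $d-1$ families of hyperplanes at
geometrically decreasing scales and finds the sign vectors of selected vertices
of this arrangement by estimates that run through all the families. It then
computes the facet normals around selected edges of the dual zonotope, and
shows by a positive spanning criterion that these edges survive a projection.

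We work with the zonotope itself and prove one statement,
Lemma~\ref{lem:step}, which multiplies the size of an \emph{arbitrary} cut.
The induction carries nothing but the number of vertices, and we need no
arrangements, sign vectors, facet normals or projection criterion. The explicit
count of~\cite{RWZ} comes out as well, slightly improved for $d\ge4$.

The zig-zag on which the lemma rests is due to R\"orig, Witte \& Ziegler. Up to
signs, order and a change of coordinates, the segments that we add are the
normals of one of their families of alternately tilted hyperplanes
\cite[Sect.~4]{RWZ}. The inductive picture that they sketch adds the finest
family last, and has to tilt the preceding family first. We add the coarsest
family last, so that the zonotope built so far is never looked into. What is
new here is this induction step and its proof by identity~\eqref{eq:key}.
Multiplying the vertices of a shadow by passing to a higher dimension is also
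the theme of the deformed products of Amenta \& Ziegler~\cite{AZ}, and
certifying each vertex by an explicit objective function is a standard device;
see for example G\"artner et al.~\cite{GHOT}.

\section{Basics}\label{sec:basics}

We fix the terminology, and recall the upper bound and the passage to the dual.
Both are standard; see \cite[Lects.~2 and~7]{Ziegler} for background.

\subsection{Zonotopes and their cuts}\label{sec:cuts}

A \emph{$d$-zonotope with $n$ zones} is a sum
\[
  Z=[-g_1,g_1]+\dots+[-g_n,g_n]\subset\RR^d,
\]
where the \emph{generators} $g_i$ are non-zero, pairwise non-parallel, and
span~$\RR^d$. A \emph{central $2$D-cut} of $Z$ is its intersection with a
$2$-dimensional linear subspace~$E$. This is a centrally symmetric polygon.

The face of $Z$ with outer normal $u$ is a translate of the sum of the segments
orthogonal to~$u$. So each facet normal is orthogonal to $d-1$ linearly
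independent generators, and $Z$ has at most $2\binom n{d-1}$ facets. The facet
inequalities describe $Z\cap E$ within~$E$. Hence this polygon has at most
$2\binom n{d-1}$ edges, and equally many vertices.

\subsection{Dual zonotopes and their shadows}\label{sec:shadows}

The \emph{dual zonotope} is the polar
$Z^*=\{u:\langle u,z\rangle\le1\text{ for all }z\in Z\}$, and a
\emph{$2$D-shadow} of $Z^*$ is its image under an affine map onto a plane. Up to
an affine isomorphism, such a map is the orthogonal projection $\rho$ onto a
$2$-dimensional subspace~$E$. Since $\langle\rho(u),z\rangle=\langle
u,z\rangle$ for $z\in E$, the polar of $\rho(Z^*)$ within $E$ is $Z^{**}\cap
E=Z\cap E$. Polar polygons have the same number of vertices, so
Theorems~\ref{thm:primal} and~\ref{thm:primal}$^*$ are equivalent.

\section{Zonotopes with 2D-Cuts of Size $\Omega(n^{d-1})$}\label{sec:main}

We prove the lower bound in the following explicit form.

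\begin{thm}\label{thm:main}
  Let $d\ge2$, let $m\ge3$ be odd, and let $n\ge(d-1)m$. Then some
  $d$-zonotope with $n$ zones has a central $2$D-cut with at least
  $2(m^{d-1}+m^{d-2}+\dots+m)$ vertices.
\end{thm}

\subsection{Geometric intuition}

The points $\sum_{i=1}^m\lambda_i\,(1,i)$ with $\lambda\in[-1,1]^m$ fill a
$2m$-gon. Its $j$-th lower edge has slope~$j$ and is traced out by
\[
  \lambda=(1,\dots,1,\theta,-1,\dots,-1),\qquad -1\le\theta\le1,
\]
with $\theta$ in position~$j$. For odd $m$, the alternating sum of this vector
is $\pm\theta$. So as we walk along the $m$ lower edges, the alternating sum
sweeps back and forth across $[-1,1]$, once per edge.

Now take a very flat polygon~$P$. Require that the $x$-coordinate of a point of
$P$ be equal to the alternating sum, and add its $y$-coordinate to the height.
This prints a copy of the lower boundary of~$P$ on each of the $m$ edges. The
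requirement is one linear equation, so it costs one dimension.

\subsection{The algebraic construction}

\begin{lem}\label{lem:step}
  Let $Z$ be a $d$-zonotope with $n$ zones that has a central $2$D-cut~$P$ with
  $v$ vertices, and let $m\ge3$ be odd. Then some $(d+1)$-zonotope with $n+m$
  zones has a central $2$D-cut with at least $m(v+2)$ vertices.
\end{lem}

\begin{proof}
  Choose linear coordinates $(x,y,w)\in\RR\times\RR\times\RR^{d-2}$ such that
  $P=Z\cap\{w=0\}$ and no edge of $P$ is parallel to the $y$-axis. By central
  symmetry the lower boundary of $P$ has $\frac v2$ edges and $\frac v2+1$
  vertices. Each of these vertices $p=(x_p,y_p)$ is the unique minimizer on~$P$
  of $y-s_px$ for some slope $s_p\in\RR$. After shrinking first the
  $x$-coordinate and then the $y$-coordinate, we may assume that
  $|x_p|<1$ and $|s_p|<\frac12$ for all these~$p$.

  With all sums running over $i=1,\dots,m$, put
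  \[
    Z'=\Big\{\Big(\sum\lambda_i,\ \ y+\sum i\lambda_i,\ \
       x-\sum(-1)^i\lambda_i,\ \ w\Big):
       (x,y,w)\in Z,\ \lambda\in[-1,1]^m\Big\}.
  \]
  This is the sum of a copy of $Z$, which spans the hyperplane where the first
  coordinate vanishes, and of $m$ segments with generators
  $(1,i,(-1)^{i+1},0)$. So it is a $(d+1)$-zonotope with $n+m$ zones. Its cut
  $P'$ with the plane of the first two coordinates is the image of
  \[
    Q=\Big\{(x,y,\lambda)\in P\times[-1,1]^m:\ x=\sum(-1)^i\lambda_i\Big\}
  \]
  under the linear map
  $(x,y,\lambda)\mapsto(x',y')=\big(\sum\lambda_i,\ y+\sum i\lambda_i\big)$.

  Fix a lower vertex $p$ and an index $j\in\{1,\dots,m\}$. The numbers
  $c_i=i+(-1)^is_p$ increase strictly with~$i$, because $|s_p|<\frac12$. By the
  equation that defines~$Q$, we have on $Q$ the identity
  \begin{equation}\label{eq:key}
    y'-c_jx'\ =\ (y-s_px)+\sum(c_i-c_j)\lambda_i .
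  \end{equation}
  On $P\times[-1,1]^m$, the right-hand side is minimal exactly when $(x,y)=p$,
  $\lambda_i=1$ for $i<j$, and $\lambda_i=-1$ for $i>j$. For such $\lambda$ we
  have $\sum(-1)^i\lambda_i=(-1)^j\lambda_j$: since $m$ is odd, the sums
  $\sum_{i<j}(-1)^i$ and $\sum_{i>j}(-1)^i$ are both $0$ for odd $j$ and both
  $-1$ for even~$j$. As $|x_p|<1$, exactly one of these minimizers lies in~$Q$,
  namely
  \[
    q_{p,j}=\big(x_p,\,y_p;\ \underbrace{1,\dots,1}_{j-1},\ (-1)^jx_p,\
            \underbrace{-1,\dots,-1}_{m-j}\big).
  \]
  Thus $q_{p,j}$ is the unique minimizer of $y'-c_jx'$ on~$Q$. So its image is
  a vertex of $P'$, and this vertex has no other preimage in~$Q$. The same holds
  for $-q_{p,j}$, since $Q=-Q$.

  Finally, the points $\pm q_{p,j}$ are pairwise distinct. The only $\lambda_i$
  with $|\lambda_i|<1$ reveals~$j$, any other $\lambda_i$ then reveals the sign,
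  and $(x,y)$ reveals~$p$. Hence $P'$ has at least $2m(\frac v2+1)=m(v+2)$
  vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $d=2$, a zonotope with $n$ zones is its own cut and has $2n\ge2m$
  vertices. For $d\ge3$, induction gives a $(d-1)$-zonotope with $n-m$ zones and
  a cut with $v\ge2(m^{d-2}+\dots+m)$ vertices. Now apply Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:primal} and~\ref{thm:primal}$^*$]
  Given $n\ge3(d-1)$, let $m$ be the largest odd integer with $(d-1)m\le n$. By
  Theorem~\ref{thm:main} and Section~\ref{sec:cuts}, the largest number of
  vertices of a central $2$D-cut lies between
  \[
    2\Big(\frac n{d-1}-2\Big)^{d-1}\qquad\text{and}\qquad 2\binom n{d-1}.
  \]
  By Section~\ref{sec:shadows}, the same bounds hold for $2$D-shadows of dual
  zonotopes.
\end{proof}

\begin{rem}
  For a small example, take $m=3$ and let $Z=P$ be the rhombus with vertices
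  $(\pm\frac12,0)$ and $(0,\pm\frac18)$. Then $Z'$ has the five generators
  \[
    (0,\pm\tfrac1{16},\tfrac14),\quad(1,1,1),\quad(1,2,-1),\quad(1,3,1).
  \]
  Its cut $P'$ is an $18$-gon, while the upper bound is $2\binom52=20$. The
  lower edges of $P'$ have slopes
  $\frac34,\frac54,\frac32,\frac74,\frac94,\frac52,\frac{11}4,\frac{13}4$. The
  pairs $j\pm\frac14$ among them are the three copies of the lower boundary
  of~$P$.
\end{rem}

\begin{rem}
  For $d\ge3$ and $m\equiv1\pmod4$, $m\ge5$, the construction of
  \cite[Thm.~4.4]{RWZ} has $(d-1)m$ zones and yields $2m^{d-1}+2m^{d-2}$
  vertices. Theorem~\ref{thm:main} gives the same number for $d=3$ and a larger
  one for $d\ge4$, and it allows every odd $m\ge3$. The leading term is the
  same, so asymptotically a factor of $(d-1)^{d-1}/(d-1)!$ still separates the
  lower bound from the upper bound.
\end{rem}

\end{document}
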